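\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem{notat}[defi]{Notation}
\newtheorem{rmk}[defi]{Remark}
\newtheorem*{plan}{Organization of the paper}
\newtheorem*{conv}{Convention}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{thm2}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ind}{\mathrm{Ind}}

\title{From non-overlapping little cubes to the rational homotopy of $(l)$-immersions}
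\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit rational model for the non-$(l)$-overlapping little cubes bimodule, with the Poisson operad acting on the left and the commutative operad on the right. From this model we compute the rational homology and homotopy groups of the manifold calculus limit of long $(l)$-immersions from $\R^d$ to $\R^n$, for $l\geq 3$, $n-d\geq 2$ and $(l-1)n-ld\geq 3$. They are the homology of explicit finite dimensional complexes. For odd $d$, their ranks admit no exponential bound.
\end{abstract}

\section*{Introduction}

An $(l)$-immersion is an immersion which never takes the same value at $l$ distinct points. Let $\overline{Imm}{}^{(l)}_c(\R^d;\R^n)$ be the homotopy fiber of the inclusion of the $(l)$-immersions into all immersions, both standard outside a compact set. For $n>d$, Dobrinskaya and Turchin \cite[Theorem 11.2]{DT} identify the limit of its manifold calculus tower with a derived space of infinitesimal bimodule maps:
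\begin{equation}\label{tower}
\T:=T_\infty\overline{Imm}{}^{(l)}_c(\R^d;\R^n)\simeq Ibimod^h_{\C_d}(\C_d\,;\,\C_n^{(l)}).
\end{equation}
Here $\C_d$ is the little cubes operad and $\C_n^{(l)}$ is the non-$(l)$-overlapping little cubes bimodule. In \cite{Du}, Ducoulombier views this bimodule as the mixed part of a two-coloured operad. He shows that $\T$ is the $d$-fold loop space of the homotopy fiber of a colour restriction map, under a conjecture of Dwyer and Hess which has since been proved in \cite{DuT}. These results describe a structure on $\T$ but do not compute its homotopy groups.

For $l=2$, the case of embeddings, the rational computation is known. It is due to Lambrechts, Turchin and Voli\'c for $d=1$ \cite{LTV}, to Arone and Turchin for large $n$ \cite{AT,AT2}, and to Fresse, Turchin and Willwacher in codimension at least three \cite{FTW}. It rests on the formality of the little cubes. For $l\geq 3$, the homology of $\C_n^{(l)}$ is computed in \cite{DT}, the first stages of the tower are studied in \cite{SSV}, and the connectivity of the layers of the homological tower is estimated in \cite{AS}. As far as we know, the rational homotopy type of $\T$ has not been determined for any $l\geq3$. The method used for embeddings does not apply as it stands, because the bimodule $\C_n^{(l)}$ is not formal (Corollary \ref{nonformal}).

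In this paper we solve this problem as follows. The two operads acting on a bimodule belong to different colours, so one of them can be replaced while the other is kept. Maps out of the resulting ($P$-$Q$) bimodule are then controlled by a cell filtration. A similar step appears in \cite{Du}, where the right operad is replaced by its Boardman-Vogt resolution. We keep the Poisson operad $e_n=H_*(\C_n)$ on the left and replace the right operad by its suboperad $\Com$. This makes the cells so low dimensional that all obstructions vanish.

\begin{thm2}[Theorem \ref{model}]
Let $n\geq3$ and $l\geq 3$. As an ($e_n$-$\Com$) bimodule under $e_n$, the rational chain complex of $\C_n^{(l)}$ is equivalent to the explicit bimodule $\M_{l-1}$ of Construction \ref{constM}. The latter is the free $e_n$-algebra on one generator in each arity $1,\ldots,l-1$, with a quadratic differential.
\end{thm2}

From $\M_{l-1}$ we build a complex $\K$ spanned by pairs of products of Lie words, together with its connected part $\K^c$ (Definition \ref{defK}). Both are sums of finite dimensional complexes, indexed by a complexity $w$ and a Hodge degree $t$. Up to regrading, they depend only on $l$ and on the parities of $d$ and $n$.

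\begin{thm2}[Theorem \ref{main}]
Let $l\geq3$, $d\geq1$, $n-d\geq2$ and $(l-1)n-ld\geq3$. The space $\T$ is simply connected, and
$$
H_*(\T;\Q)\cong H_*(\K),\qquad \pi_*(\T)\otimes\Q\cong H_*(\K^c).
$$
\end{thm2}

Since $\T$ is a loop space, this determines its rational homotopy type. As applications, we list the classes of lowest complexity and, for odd $d$, we compute the Euler characteristic in each complexity. It follows that for odd $d$ the ranks of the groups $\pi_i(\T)$ admit no exponential bound (Corollary \ref{growth}). These statements concern the limit of the tower. We do not discuss its convergence to the space of $(l)$-immersions.

Several ingredients come from earlier work. In each fixed arity, $\M_{l-1}$ is a Chevalley-Eilenberg type complex like those of Petersen \cite{Pe}. Proposition \ref{skeletal} is a labelled analogue of the description of bounded symmetric powers by Kupers and Miller \cite{KM}. Formula (\ref{thick}) is the identity satisfied by the nonlinear pullbacks of Voronov \cite{Vo}. The passage from a $\Com$-module to the complex $\K$ follows \cite{AT,AT2}, and for $l=2$ our $\K$ is the Koszul complex of these papers. The new step is to identify the left and right actions together at the chain level.

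\begin{plan}
The \textit{first section} recalls the modules we use and turns $\C_n^{(l)}$ into an ($e_n$-$\Com$) bimodule. The \textit{second section} constructs the model and its cell filtration. The \textit{third section} compares the two bimodules. The \textit{last section} contains the application to $(l)$-immersions.
\end{plan}

\begin{conv}
Complexes are over $\Q$ and homologically graded, and $[a]$ raises degrees by $a$. Our operads have one nullary operation, which the subscript $>0$ removes. Mapping spaces, limits and adjoints are taken in the $\infty$-categories obtained by inverting weak equivalences. In particular, modules can be transported along an equivalence of operads. We fix $n\geq3$ and $l\geq3$ and we put
$$
X=\C_n^{(l)},\qquad q=(l-1)n-1,\qquad \theta=\min\{(q-1)/l\,,\,n-1\}.
$$
\end{conv}

\section{Bimodules over two operads}

\subsection{Pointed bimodules and their cross-effects}

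A \textit{sequence} is a functor on finite sets and bijections. Sequences have the tensor product
$$
(M\otimes M')(A)=\bigoplus_{A=B\sqcup B'}M(B)\otimes M'(B').
$$
We write $\Sym$ for the free commutative algebra and $I$ for $\Q$ placed in arity $1$. A right $\Com$-module is a contravariant functor on finite sets and all maps, and the same formula defines the tensor product of such modules. A ($P$-$\Com$) bimodule is a $P$-algebra in right $\Com$-modules.

The operad $e_n$ is generated by a commutative product $\mu$, its unit and a Poisson bracket of degree $n-1$. It contains $\Com$.

\begin{defi}
A \textit{pointed bimodule} is an ($e_n$-$\Com$) bimodule $N$ with a map $e_n\rightarrow N$. Equivalently, it is equipped with a map $\Com\rightarrow N$ of commutative algebras in right $\Com$-modules. Hence $N$ is a module over the commutative algebra $\Com$, and we denote this module by $U(N)$.
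\end{defi}

Modules over this commutative algebra are the infinitesimal bimodules over the operad $\Com$. They are also the \textit{$\Gamma$-modules}, that is, the contravariant functors on finite pointed sets \cite{AT}. The \textit{cross-effect} of a $\Gamma$-module $M$ is
$$
\widehat M(A)=\mathrm{coker}\Big(\bigoplus_{i\in A}M(A\setminus i)\longrightarrow M(A)\Big),
$$
where the maps are multiplications by the element of arity $1$. Pirashvili proves in \cite{P1} that $M\mapsto\widehat M$ is an exact equivalence from $\Gamma$-modules to \textit{$\Omega$-modules}, that is, to right $\Com_{>0}$-modules.

Let $\Sh$ be the shifted Lie operad. It is generated by a symmetric bracket $\lambda$ of degree $-1$, and $\Sh(k)$ lies in degree $1-k$.

\begin{lmm}\label{koszul}
Let $F$ be an $\Omega$-module. Let $W$ be a sequence of finite dimensional graded spaces, regarded as an $\Omega$-module with trivial action. Then $\RHom_\Omega(W,F)$ is equivalent to $\prod_k\big(F(k)\otimes(W^*\circ\Sh)(k)\big)_{\Sigma_k}$ with the differential
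\begin{equation}\label{diff}
a\otimes b\longmapsto \partial a\otimes b+\tfrac12(-1)^{|a|+|b|}\sum_i (a\circ_i\mu)\otimes(b\circ_i\lambda).
\end{equation}
Suppose that $W$ is concentrated in arity $s$ and degree $m$, and that $H_jF(k)=0$ whenever $k\geq s$ and $j<m+k-s$. Then $H_{-1}\RHom_\Omega(W,F)=0$.
\end{lmm}

\begin{proof}
The operad $\Com_{>0}$ is Koszul \cite{LV}, so the Koszul complex $W\circ\Sh^*\circ\Com_{>0}$ is a projective resolution of $W$. Mapping it to $F$ and identifying invariants with coinvariants gives the first statement. For the second, filter the product by $k$. No graded piece has homology in negative degrees. The finite quotients therefore have $H_{-1}=0$, and their groups $H_0$ form a tower of surjections. The Milnor exact sequence concludes.
\end{proof}

\subsection{The non-$(l)$-overlapping little cubes bimodule}

The space $X(A)$ consists of the families of little $n$-cubes indexed by $A$ in which no $l$ cubes have a common interior point. Composition of cubes makes $X$ a $\C_n$-bimodule under $\C_n=\C_n^{(2)}$. Taking centers gives a homotopy equivalence from $X(A)$ to the space of families of points with no $l$ equal entries \cite{DT}. So $X(A)$ is simply connected and of finite type. It is contractible for $|A|<l$, and $X(l)\simeq S^q$.

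\begin{thm}[\cite{DT}]\label{DTthm}
The left $H_*(\C_n;\mathbb Z)$-module $H_*(X;\mathbb Z)$ is generated by the class $x$ of a point in $X(1)$ and the fundamental class $\{x_1,\ldots,x_l\}$ of $X(l)$, called the brace.
\end{thm}

The following estimates are close to those of \cite{AS}.

\begin{lmm}\label{estimate}
Let $T\subset A$ be non-empty. The quotient of $H_j(X(A);\mathbb Z)$ by the multiples of the classes $x_i$, $i\in T$, vanishes for $j<1+\theta|T|$. If $T=A$, it also vanishes for $j<|A|+q-l$.
\end{lmm}

\begin{proof}
The homology is spanned by products of Lie words in letters $x_i$ and braces. Since $X(2)$ is contractible, $[x_i,x_j]=0$. So a non-zero word is either a single letter, or contains $a\geq1$ braces and $b\geq0$ further letters. In the second case it has arity $al+b$ and degree $e\geq aq+b(n-1)$. Hence
$$
e-1\geq a(q-1)+b(n-1)\geq\theta(al+b)\qquad\text{and}\qquad e-(al+b)\geq q-l\geq 0.
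$$
The quotient is spanned by the products in which words of the second kind cover $T$. It remains to add the inequalities over these words.
\end{proof}

\subsection{Changing the right operad}

We use the rational formality theorems of Fresse and Willwacher in the following form. The last assertion also follows from \cite[Corollary 3]{FTW}, by which the space of maps from $\C_d$ to $\mathcal P$ is connected.

\begin{thm}[\cite{FW}]\label{formality}
There are maps of operads in spaces $\C_n\rightarrow\mathcal P\leftarrow\Com$ such that the first is a rationalization in each arity, and $\Com\rightarrow C_*(\mathcal P)$ is equivalent to $\Com\rightarrow e_n$. If $1\leq d\leq n-2$, the composites $\C_d\rightarrow\C_n\rightarrow\mathcal P$ and $\C_d\rightarrow\Com\rightarrow\mathcal P$ are homotopic.
\end{thm}

\begin{const}\label{constN}
Rationalization preserves finite products of simply connected spaces. So the rationalization $Y$ of $X$ is a $\mathcal P$-bimodule under $\mathcal P$. We restrict the right action along $\Com\rightarrow\mathcal P$ and take chains. Then we transport the left action along the equivalence $C_*(\mathcal P)\simeq e_n$ under $\Com$. The result is a pointed bimodule $\mathcal N$ with two properties.
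\begin{itemize}
\item[$\blacktriangleright$] As a left $e_n$-module, $\mathcal N$ corresponds to the left $C_*(\C_n)$-module $C_*(X)$.
\item[$\blacktriangleright$] Restricting both actions to $\Com$ makes $Y$ a contravariant functor on finite pointed sets, and $U(\mathcal N)\simeq C_*(Y)$.
\end{itemize}
\end{const}

\section{A cellular model}

\subsection{The bimodules $\M_k$}

We start with a commutative algebra which records the Thom classes of the diagonals in $(\R^n)^A$.

\begin{const}\label{constR}
For a partition $\pi$ of a finite set $A$, let $E_\pi\subset\Q^A$ be spanned by the differences $v_i-v_j$ of basis vectors with $i,j$ in the same block. Let $\delta_\pi$ be the line $(\det E_\pi)^{\otimes n}$, placed in degree $-n\dim E_\pi$.

For a map $p:A\rightarrow B$, let $p(\pi)$ be the finest partition of $B$ such that the image of each block of $\pi$ lies in a block. Then $p$ maps $E_\pi$ onto $E_{p(\pi)}$. We define $p_*:\delta_\pi\rightarrow\delta_{p(\pi)}$ as the induced isomorphism if this surjection is bijective, and as zero otherwise. This is functorial in $p$, so the duals
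$$
R(A)=\bigoplus_\pi\delta_\pi^*
$$
form a right $\Com$-module. The isomorphisms $\delta_{\pi\sqcup\pi'}\cong\delta_\pi\otimes\delta_{\pi'}$ define a commutative product on $R$. It is a map of right modules, because $p(\pi)$ splits along $B=B_1\sqcup B_2$ if and only if $\pi$ splits along the preimages.

As an algebra in sequences, $R=\Sym(V)$. Here $V(B)$, for $B\neq\emptyset$, is the line attached to the partition with one block, and it lies in degree $n(|B|-1)$. Let $R_k$ be the subalgebra generated by $V(1),\ldots,V(k)$. If $p_*\neq0$ on $\delta_\pi$, then $p$ is injective on each block of $\pi$. Hence $R_k$ is a right submodule. One has $R_1=\Com$.
\end{const}

\begin{notat}
Write $\delta_{hb}$ for $(v_b-v_h)^{\otimes n}$. If $B=\{b_1,\ldots,b_a\}$ and $h\notin B$, we define $s(h,b_1,\ldots,b_a)\in V(h\cup B)$ by requiring that $\delta_{hb_1}\cdots\delta_{hb_a}\otimes s(h,b_1,\ldots,b_a)$ be the canonical element of the tensor product of a line with its dual. A permutation of the $a+1$ arguments multiplies $s$ by the $n$-th power of its sign.

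Let $\varepsilon_i$ be graded commuting variables of degree $-n$ with $\varepsilon_i^2=0$, and write $\varepsilon_B=\varepsilon_{b_1}\cdots\varepsilon_{b_a}$. For a finite set $A$ and $h\notin A$, we put
$$
S_A=\sum_{\emptyset\neq B\subset A}\varepsilon_B\,s(B),\qquad D_h=\sum_{B\subset A}\varepsilon_B\,s(h,B).
$$
The terms do not depend on the ordering of $B$. These elements have degrees $-n$ and $0$, and $S_{A\cup h}=S_A+\varepsilon_hD_h$.
\end{notat}

Let $p$ be the identity on $A$ and send two further elements $f,g$ to $h$. The partitions of $\{f,g\}\cup B$ which contribute to $p^*s(h,B)$ are those with two blocks $f\cup B'$ and $g\cup B''$, and $p_*$ sends $\delta_{fb}$ and $\delta_{gb}$ to $\delta_{hb}$. If instead $p$ is the inclusion $A\subset A\cup h$, then $h$ is a singleton of every $p(\pi)$. In these two cases we obtain respectively
\begin{equation}\label{thick}
p^*D_h=D_fD_g\qquad\text{and}\qquad p^*D_h=1.
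\end{equation}

\begin{const}\label{constM}
Let $\M=e_n\circ_{\Com}R$ be the free $e_n$-algebra on the commutative algebra $R$, formed in graded right $\Com$-modules. Its underlying left module is $e_n\circ V=\Sym(L)$, where $L$ is spanned by the Lie words in the generators $s(B)$. Let $\partial$ be the derivation of the product and the bracket which is defined on generators by the Maurer-Cartan equations
\begin{equation}\label{MC}
\partial S_A+\tfrac12[S_A,S_A]=0.
\end{equation}
Thus $\partial s(B)$ is a signed sum of the brackets $[s(B'),s(B'')]$ with $B=B'\sqcup B''$. The subalgebra $\M_k=e_n\circ_{\Com}R_k$ is stable under $\partial$, and $\M_1=e_n$.
\end{const}

\begin{pro}\label{wellDefined}
The derivation $\partial$ makes $\M_k$ a pointed bimodule. The map $\Com(A)\rightarrow\M_k(A)$ is a quasi-isomorphism for $|A|\leq k$.
\end{pro}

\begin{proof}
The Jacobi identity and (\ref{MC}) give $\partial^2=0$. We have to show that $\partial$ commutes with the maps $p^*$. Every map of finite sets is a composite of bijections and of maps of the two kinds occurring in (\ref{thick}). The right action respects products and brackets, so it suffices to treat the generators, which are the coefficients of $D_h$.

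Let $\nabla$ be the derivation $\partial$ twisted by the Maurer-Cartan element $S_A$. The coefficient of $\varepsilon_h$ in the equation (\ref{MC}) for $A\cup h$ says that $\nabla D_h=0$. Since $\nabla$ is a derivation of the product, it also kills $D_fD_g$ and $1$. Hence $\nabla p^*D_h=0=p^*\nabla D_h$. The bracket with $S_A$ commutes with $p^*$, so $\partial p^*D_h=p^*\partial D_h$.

The Lie algebra $L[n-1]$ is the cobar construction of the cofree cocommutative coalgebra on $I[n]$. By Koszul duality it is acyclic in arities at least $2$. So $\Com\rightarrow\M=\Sym(L)$ is a quasi-isomorphism. Finally, $\M_k$ agrees with $\M$ in arities at most $k$.
\end{proof}

\subsection{The cell filtration}

\begin{pro}\label{cells}
Let $k\geq2$ and let $N$ be a pointed bimodule with $H_{-1}\RHom_\Omega(V(k),\widehat N)=0$. Then every map of pointed bimodules $\M_{k-1}\rightarrow N$ extends, up to homotopy, to $\M_k$.
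\end{pro}

\begin{proof}
Let $G\subset\M_k$ be the sum of $\M_{k-1}$ and of the products of one generator of arity $k$ with generators of arity $1$. For $|B|=k$, the element $p^*s(B)$ involves only partitions with $\dim E_\pi=k-1$. Such a partition either has all its blocks smaller than $k$, or has one block of size $k$ and singletons. Also $\partial s(B)\in\M_{k-1}$. So $G$ is a $\Gamma$-submodule of $U(\M_k)$, and the cross-effect of $G/U(\M_{k-1})$ is $V(k)$.

Let $\mathcal F$ be the left adjoint of $U$. We claim that the following square of pointed bimodules is a pushout:
$$
\begin{array}{ccc}
\mathcal FU(\M_{k-1})&\longrightarrow&\mathcal F(G)\\
\downarrow&&\downarrow\\
\M_{k-1}&\longrightarrow&\M_k.
\end{array}
$$
The forgetful functor from right $\Com$-modules to sequences is conservative and symmetric monoidal, and it preserves colimits. It therefore commutes with free algebras, with $\mathcal F$ and with pushouts of algebras, and we may check the claim in sequences. There $G$ is obtained from $U(\M_{k-1})$ by attaching the free module $\Com\otimes V(k)$ along $\partial$. The functor $\mathcal F$ sends a free module $\Com\otimes W$ to the free $e_n$-algebra under $e_n$ on $W$. So the pushout is obtained from the cofibrant $e_n$-algebra $\M_{k-1}$ by freely attaching $V(k)$ along $\partial$. This is $\M_k$.

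By adjunction, it remains to extend a map of $\Gamma$-modules $U(\M_{k-1})\rightarrow U(N)$ to $G$. The obstruction lies in
$$
H_{-1}\RHom_\Gamma\big(G/U(\M_{k-1}),U(N)\big)\cong H_{-1}\RHom_\Omega(V(k),\widehat N)=0.\qedhere
$$
\end{proof}

\section{The rational type of the non-$(l)$-overlapping bimodule}

The aim of this section is to prove the following statement.

\begin{thm}\label{model}
For $n\geq3$ and $l\geq3$, there is an equivalence of pointed bimodules $\M_{l-1}\simeq\mathcal N$.
\end{thm}

The map will come from the cell filtration. To see that it is an equivalence, we first show that $X$ has no generators in arities at least $l$ as a left module.

\subsection{Indecomposables of the left module}

Let $P$ be $C_*(\C_n)$ or $e_n$. The \textit{derived indecomposables} of a left $P$-module $M$ are given by the bar construction $\Ind(M)=B(I,P_{>0},M_{>0})$. They are invariant under equivalences of the pair $(P,M)$.

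\begin{pro}\label{skeletal}
The complex $\Ind(C_*(X))(k)$ is acyclic for $k\geq l$.
\end{pro}

\begin{proof}
Take $P=C_*(\C_n)$ and $k\geq2$. Let $\Pi_k$ be the set of families $c=(c(1),\ldots,c(k))$ of little cubes, not all equal, such that any two are equal or have disjoint interiors. We put $c\leq c'$ if $c(i)\subset c'(i)$ for all $i$. For a left $P$-module $M$, the action defines a diagram on $\Pi_k$,
$$
c\longmapsto\bigotimes_vM(c^{-1}(v)),
$$
where $v$ runs over the distinct cubes of $c$. It also defines a cocone to $M(k)$. Let $j_M$ be the induced map from the homotopy colimit to $M(k)$.

\textit{Step 1: $j_M$ is a quasi-isomorphism for $M=C_*(\C_n^{(m)})$ with $2\leq m\leq k$.} Let $O$ be the space of $k$-tuples of points of the open cube with no $m$ equal entries. Let $O_c$ be the open subset where the $i$-th point is interior to $c(i)$ for each $i$. By taking centers and using the Eilenberg-Zilber map, $j_M$ is identified with the map induced on chains by $\mathrm{hocolim}_c\,O_c\rightarrow O$. Since $m\leq k$, the entries of a point $y\in O$ are not all equal. Small cubes around these entries show that the poset of those $c$ with $y\in O_c$ is non-empty and directed downwards. It is therefore contractible, and the map is an equivalence by \cite[Theorem A.3.1]{Lu}.

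\textit{Step 2: the cone of $j_M$ is equivalent to $\Ind(M)(k)$ for every $M$.} Only positive arities are involved. There is a natural map from the cone to the strict indecomposables of $M_{>0}$ in arity $k$. We first check that it is a quasi-isomorphism for a free module $P_{>0}\circ W$. In that case the diagram is a sum over the partitions $\pi$ of $\{1,\ldots,k\}$ into at least two blocks. The summand of $\pi$ is supported on the families $c$ which are constant on the blocks. These form an upward closed subposet isomorphic to $\Pi_{|\pi|}$, and on it the summand is the diagram of $P$ tensored with $\bigotimes_{B\in\pi}W(B)$. By Step 1 with $m=2$, the map $j_M$ is equivalent to the inclusion of the corresponding summands of $(P_{>0}\circ W)(k)$. Its cone is thus $P(1)\otimes W(k)\simeq W(k)$, as required. The cone of $j_M$ commutes with geometric realizations, so the bar resolution of $M_{>0}$ gives the general case.

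The proposition follows from Step 2, and from Step 1 with $m=l$.
\end{proof}

\begin{cor}\label{nonformal}
For $l\geq3$, the pair $(C_*(\C_n),C_*(X))$, consisting of an operad and a left module, is not equivalent to its homology. In particular, the bimodule $X$ is not formal.
\end{cor}

\begin{proof}
The decomposable classes of $H_*(X(l))$ have degree at most $(l-1)(n-1)<q$, so the brace is indecomposable. When the operad and the module have zero differential, the strict indecomposables are a summand of the homology of $\Ind$. Hence $\Ind(H_*(X))(l)$ is not acyclic, unlike $\Ind(C_*(X))(l)$.
\end{proof}

\subsection{Proof of Theorem \ref{model}}

The homology of $\widehat{\mathcal N}(A)$ is the rationalization of the quotient in Lemma \ref{estimate} with $T=A$. So $H_j\widehat{\mathcal N}(A)=0$ for $A\neq\emptyset$ and $j<|A|+q-l$. For $2\leq k\leq l-1$, the generator $V(k)$ has degree $n(k-1)$, and
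$$
n(k-1)+|A|-k\;\leq\;|A|-1+(n-1)(l-2)\;=\;(|A|+q-l)-(n-2).
$$
Lemma \ref{koszul} then gives $H_{-1}\RHom_\Omega(V(k),\widehat{\mathcal N})=0$. By Proposition \ref{cells}, the structure map $\M_1=e_n\rightarrow\mathcal N$ extends step by step to a map $\varphi:\M_{l-1}\rightarrow\mathcal N$.

In arities smaller than $l$, both sides are quasi-isomorphic to $\Com$ through their structure maps, so $\varphi$ is a quasi-isomorphism there. Let $k\geq l$ and assume that $\varphi$ is a quasi-isomorphism in arities smaller than $k$. In arity $k$, the bar construction of a left $e_n$-module $M$ contains $M(k)$ as a subcomplex, and the quotient involves only smaller arities of $M$. So the cone of $\varphi(k)$ is equivalent to the cone of $\Ind(\varphi)(k)$.

The left module $\M_{l-1}$ is cofibrant with generators in arities at most $l-1$, so $\Ind(\M_{l-1})(k)$ is acyclic. The complex $\Ind(\mathcal N)(k)$ is acyclic by Proposition \ref{skeletal}. Hence $\varphi(k)$ is a quasi-isomorphism, and the theorem follows by induction.\qed

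\begin{rmk}
The choice of the right operad enters through the term $|A|-k$ in the inequality above. It is the degree in which the Koszul resolution over $\Com$ has its generators. Over $e_n$ there would be generators up to degree $n(|A|-k)$, and the estimate would fail.
\end{rmk}

\section{Application to the spaces of $(l)$-immersions}

\subsection{The complex $\K$}

The cross-effect $\widehat\M_{l-1}$ is the quotient of $\M_{l-1}$ by the multiples of the generators of arity $1$. It is spanned by the products of Lie words in the $s(B)$, $|B|<l$, in which each word involves at least two inputs.

\begin{defi}\label{defK}
Let $\Sh_d=\Sym(\Sh[-d])$. We put
$$
\K=\bigoplus_{k\geq0}\big(\widehat\M_{l-1}(k)\otimes\Sh_d(k)\big)_{\Sigma_k},
$$
with the differential (\ref{diff}). Consider an element $a\otimes b$ of arity $k$. Suppose that $a$ is a product of $c$ Lie words containing $j$ generators in all, and that $b$ is a product of $t$ Lie words. Its \textit{complexity} is $w=k-c$ and its \textit{Hodge degree} is $t$. Its degree is
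\begin{equation}\label{degree}
(n-1)w-j-(d-1)t.
\end{equation}
The words of $a$ and those of $b$ define two partitions of the inputs. For $k\geq1$, we call $a\otimes b$ \textit{connected} if the join of these partitions has one block. The connected elements span $\K^c$.
\end{defi}

By (\ref{thick}) and the Leibniz rule, substituting a product $fg$ into a Lie word of $a$ gives a sum of products of two words. One of the two contains $f$ and the other contains $g$. The bracket $\lambda$ keeps $f$ and $g$ in the same word of $b$. So the differential preserves $w$, $t$ and the connected components, and it raises $j$ by one. Consequently
$$
\K=\bigoplus_{w,t}\K(w,t)\qquad\text{and}\qquad\K=\Sym(\K^c)
$$
as complexes. The summand $\K(w)=\bigoplus_t\K(w,t)$ is finite dimensional, because $k\leq2w$. Graded by $j$, the complexes $\K(w,t)$ and $\K^c(w,t)$ depend on $d$ and $n$ only through signs, hence only through their parities.

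\begin{thm}\label{main}
Let $l\geq3$, $d\geq1$, $n-d\geq2$ and $(l-1)n-ld\geq3$. The space $\T$ is simply connected, and there are isomorphisms of graded vector spaces of finite type
$$
H_*(\T;\Q)\cong H_*(\K),\qquad\pi_*(\T)\otimes\Q\cong H_*(\K^c).
$$
\end{thm}

We assume these inequalities from now on. They imply $\theta\geq d+1/l$.

\subsection{Rationalizing the tower}

For an infinitesimal $\C_d$-bimodule $Z$, we abbreviate $Ibimod^h_{\C_d}(\C_d;Z)$ to $T_\infty Z$, and its $k$-truncated version to $T_kZ$. For $Z=X$ or $Y$, let $\Phi_k(Z)$ be the total homotopy fiber of the cube $B\mapsto Z(B)$, $B\subset\{1,\ldots,k\}$, whose maps forget inputs. We recall the description of the layers from \cite{We,Tu2}. The fiber of $T_kZ\rightarrow T_{k-1}Z$ is naturally the space of compactly supported sections of a fibration with fiber $\Phi_k(Z)$ over the unordered configurations of $k$ points in $\R^d$. It is therefore built by finitely many fibrations from spaces $\Omega^i\Phi_k(Z)$ with $i\leq dk$.

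\begin{pro}\label{rationalize}
The spaces $T_\infty X$ and $T_\infty Y$ are simply connected, and $T_\infty X\rightarrow T_\infty Y$ is a rational equivalence.
\end{pro}

\begin{proof}
We first show that $\pi_j\Phi_k(X)=0$ for $j<1+\theta k$. Choose distinct points $z_1,\ldots,z_k$ of $\R^{n-1}$, and let $H_i\subset\R^n$ be the union of the open lower half-space with $\{z_i\}\times[0,1]$. For $B\subset\{1,\ldots,k\}$, let $X'(B)$ be the space of $y\in\prod_iH_i$ with no $l$ equal entries and with $y_i=(z_i,1)$ for $i\notin B$. Translating the entries indexed by $B$ downwards shows that $X'(B)\simeq X(B)$. The inclusions $X'(B\setminus i)\subset X'(B)$ induce multiplication by $x_i$ in homology. They have commuting retractions $y_i\mapsto(z_i,1)$, which model the forgetful maps. So $\pi_j\Phi_k(X)$ is the summand of $\pi_jX(k)$ killed by all the retractions, and $\Phi_k(Y)$ is the rationalization of $\Phi_k(X)$.

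Let $2\leq j<1+\theta k$. Choose $T\subset\{1,\ldots,k\}$ with $|T|=\min(j,k)$. Since $\theta\geq1$, we have $|T|\leq j<1+\theta|T|$. Consider the cube of inclusions $B\mapsto X'(B\cup T^c)$, $B\subset T$. Its spaces are simply connected. By Lemma \ref{estimate}, its face spanned by a non-empty $T'\subset T$ is $\lceil\theta|T'|\rceil$-cocartesian. By the higher Blakers-Massey theorem \cite[Theorem 2.5]{Go}, the cube is then cartesian of degree
$$
1-|T|+\min\sum_\alpha\lceil\theta|T_\alpha|\rceil\;\geq\;1-|T|+\theta|T|,
$$
where the minimum is over the partitions $\{T_\alpha\}$ of $T$. So its total fiber has trivial $\pi_{j-|T|}$. This total fiber is the $|T|$-fold loop space of the total fiber of the cube of retractions. Hence the summand of $\pi_jX(k)$ killed by the retractions indexed by $T$ is zero. It contains $\pi_j\Phi_k(X)$, which proves the claim.

For $0<k<l$ the space $\Phi_k(X)$ is contractible. For $k\geq l$ and $i\leq dk$, the homotopy groups of $\Omega^i\Phi_k(X)$ vanish below degree $1+k/l\geq2$. The same holds for $Y$. By induction on $k$, the map $T_kX\rightarrow T_kY$ is a rational equivalence of simply connected spaces. Both towers are eventually constant on each homotopy group, so this passes to the limit.
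\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{formality}, the action of $\C_d$ on $Y$ factors through $\Com$. The infinitesimal $\Com$-bimodule induced from $\C_d$ is the functor $A\mapsto(S^d)^A$ \cite{AT}. So, for a finite pointed simplicial set $S^d_\bullet$ modelling the sphere,
$$
T_\infty Y\simeq\mathrm{Map}_\Gamma\big((S^d)^{(-)},Y\big)\simeq\mathrm{Tot}\,Y(S^d_\bullet).
$$

\textit{The totalization of the chains.} Theorem \ref{model} and the cross-effect equivalence give
$$
\mathrm{Tot}\,C_*\big(Y(S^d_\bullet)\big)\simeq\RHom_\Gamma\big(C_*((S^d)^{(-)}),U(\M_{l-1})\big)\simeq\RHom_\Omega(F,\widehat\M_{l-1}),
$$
where $F(A)=\widetilde C_*((S^d)^{\wedge A})$. The homology of $F$ is $W=\Sym(I[d])$ with trivial action, and $F\simeq W$ as in \cite{P2}. Indeed, $W(s)$ lies in degree $ds$, and $dk\geq ds+k-s$ for $k\geq s$. Lemma \ref{koszul}, applied to the part of $F$ in arities greater than $s$, shows that $W(s)$ lifts to $F$. Since $W^*\circ\Sh=\Sh_d$, the same lemma gives
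\begin{equation}\label{totchains}
\mathrm{Tot}\,C_*\big(Y(S^d_\bullet)\big)\simeq\prod_w\K(w).
\end{equation}

We filter $\K(w)$ by the arity $k$. The graded pieces are subquotients of the complexes $\widehat\M_{l-1}(k)\otimes\Sh_d(k)$, and in fact direct summands. They are acyclic for $0<k<l$. The space $\Sh_d(k)$ lies in degrees at least $-dk$. So, by Theorem \ref{model} and Lemma \ref{estimate}, the pieces with $k\geq l$ have homology in degrees at least $1+\theta k-dk\geq1+k/l$. As $k>w$ for $w>0$, the homology of (\ref{totchains}) is of finite type and equals $H_*(\K)$. It is $\Q$ in degree $0$, and it vanishes in degree $1$ and in negative degrees.

\textit{The homology of the totalization.} A simply connected rational space of finite type is the space of commutative algebra maps from its cochains to $\Q$ \cite{BG}. Therefore
$$
\mathrm{Tot}\,Y(S^d_\bullet)\simeq\mathrm{Map}(\mathcal A,\Q),
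$$
where $\mathcal A$ is the geometric realization of the simplicial commutative algebra $C^*(Y(S^d_\bullet))$. Such realizations are computed on underlying complexes, so the dual of $\mathcal A$ is the complex (\ref{totchains}). It follows that $\mathcal A$ has a simply connected minimal Sullivan model of finite type. Its spatial realization $\mathrm{Map}(\mathcal A,\Q)$ then has cohomology $H^*(\mathcal A)$ \cite{BG}. With (\ref{tower}) and Proposition \ref{rationalize}, this shows that $\T$ is simply connected and that $H_*(\T;\Q)\cong H_*(\K)$.

\textit{The homotopy groups.} Since $X(0)$ is a point, \cite{DuT} gives $\T\simeq\Omega^dBimod^h_{\C_d}(\C_d;X)$. So $\T$ is a loop space, and by the Milnor-Moore theorem
$$
\Sym(\pi_*(\T)\otimes\Q)\cong H_*(\T;\Q)\cong H_*(\K)\cong\Sym(H_*(\K^c)).
$$
A positively graded vector space of finite type is determined by the Poincar\'e series of its symmetric algebra. This proves the second isomorphism.\qed

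\begin{rmk}
By \cite{Du}, the space $Bimod^h_{\C_d}(\C_d;X)$ is the homotopy fiber of the restriction to the closed colour for maps of two-coloured operads. Theorem \ref{main} thus computes the rational homotopy groups of this fiber above degree $d$. We do not identify the Swiss-Cheese action on $H_*(\K)$.
\end{rmk}

\subsection{Low complexity and growth}

\begin{cor}
The part of $\pi_*(\T)\otimes\Q$ of complexity $w<l-1$ is zero. The part of complexity $l-1$ has one basis element in each of the degrees $(l-1)n-ld-1+b(d-1)$, where
\begin{itemize}
\item[$\blacktriangleright$] $b=0$ if $n$ and $d$ are odd,
\item[$\blacktriangleright$] $b\in\{0,1\}$ if $n$ and $d$ are even,
\item[$\blacktriangleright$] $b=\lfloor l/2\rfloor$ if $n$ is even and $d$ is odd.
\end{itemize}
It is zero if $n$ is odd and $d$ is even.
\end{cor}

\begin{proof}
The Lie words of $\M_{l-1}$ form an acyclic complex in arities $2,\ldots,l-1$. In arity $l$ they form the kernel of the map from the acyclic complex $L(l)$ to $V(l)$, so their homology is $V(l)[-1]$. The filtration by arity shows that $\K^c(w)$ is acyclic for $w<l-1$, and that the homology for $w=l-1$ is $(V(l)[-1]\otimes\Sh_d(l))_{\Sigma_l}$.

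One has $V(l)\cong(\Q y)^{\otimes l}[-n]$ with $y$ of degree $n$. The free $\Sh$-algebra on $y$ has basis $y$ if $n$ is odd, and $y,\lambda(y,y)$ if $n$ is even. After the shift by $-d$, these become elements $u$ and $v$ of degrees $n-d$ and $2n-1-d$. The answer is spanned by the non-zero graded commutative monomials $u^av^b$ with $a+2b=l$, shifted by $-n-1$.
\end{proof}

Euler characteristics of this kind were computed for long knots by Turchin \cite{Tu1}. Let $\chi_w$ be the Euler characteristic of $\K(w)$ for the grading by $j$.

\begin{cor}\label{growth}
Assume that $d$ is odd. The series $z(\tau)=\sum_{w\geq0}\chi_w\,\tau^{w+1}/(w+1)!$ is the solution with $z(0)=0$ of
$$
1+z+\frac{z^2}{2!}+\cdots+\frac{z^{l-1}}{(l-1)!}=e^\tau.
$$
There is no constant $C$ such that $\dim\pi_i(\T)\otimes\Q\leq C^i$ for all $i$.
\end{cor}

\begin{proof}
For odd $d$, the Poincar\'e-Birkhoff-Witt theorem shows that $\Sh_d(k)$ is the regular representation of $\Sigma_k$, once the grading is forgotten. So $\chi_w$ is the sum over $k$ of the Euler characteristics of the parts of $\widehat\M_{l-1}(k)$ of complexity $w$.

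Let $E(z)=\sum_{i<l}z^i/i!$. There are $(j-1)!$ independent Lie words on $j$ given generators. Counted with the sign $(-1)^j$, the Lie words therefore have exponential generating function $-\log E(z)$. Those with at least two inputs have generating function $\psi(z)=z-\log E(z)$. A product of $c$ words of complexity $w$ has arity $w+c$, so
$$
\chi_w=\sum_{c\geq0}\frac1{c!}\,\frac{d^{\,w+c}}{dz^{w+c}}\,\psi(z)^c\,\Big|_{z=0}.
$$
By Lagrange's reversion formula, this is the $(w+1)$-st derivative at $0$ of the solution of $z=\tau+\psi(z)$. That equation is $E(z)=e^\tau$.

Suppose that the ranks of the homotopy groups have an exponential bound. Then so do the Betti numbers of the loop space $\T$. By (\ref{degree}), $\K(w)$ lies in degrees at most $(n-1)w$. So $|\chi_w|$ has an exponential bound and $z(\tau)$ is an entire function. It is not constant, and it omits the roots of $E$ because $E(z)=e^\tau$. These $l-1\geq2$ roots are distinct, since $E-E'=z^{l-1}/(l-1)!$ and $E(0)\neq0$. This contradicts Picard's theorem.
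\end{proof}

For immersions without triple points, one has $z=\sqrt{2e^\tau-1}-1$, and the Euler characteristics in complexities $2,3,4,5$ are $1,-3,16,-105$.

\end{document}
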